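# Finite-size scaling of the recovery transition in the planted matching problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A perfect matching hidden in a weighted random graph on $N$ vertices can be recovered almost entirely, as $N\to\infty$, exactly when $cB^2\le 1$. Here $c$ is the average degree of the background graph and $B$ the Bhattacharyya coefficient of the two weight distributions. We determine how this transition takes place at finite $N$, for generic weights on sparse and complete graphs. The threshold is shifted by an explicit amount of order $1/\ln^2N$, and we locate it up to $O(1/\ln^3N)$. At the shifted threshold the optimal probability of recovering *every* edge drops from a positive constant to zero. We obtain the order of the optimal number of errors throughout the critical region, and its exact scaling function below the shifted threshold. At $cB^2=1$ this number is asymptotic to an explicit multiple of $\ln N$, where the best previous bound was $O(\sqrt N)$. All results are proved.

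## I. Introduction

In the planted matching problem one observes a weighted graph containing a hidden perfect matching. The weights of the hidden edges are drawn from a density $\hat p$ and those of the other edges from a density $p$, and the task is to tell them apart. The problem was proposed in [1] as a model of particle tracking. For exponential weights of rate $\lambda$ on a complete graph, Moharrami, Moore and Xu [2] proved that the minimum weight matching passes from partial to full recovery at $\lambda=4$.

Semerjian, Sicuro and Zdeborová [3] used the cavity method to predict the threshold for generic weights. It lies at $\delta=0$, where

$$\delta=\ln (cB^2),\qquad B=\int\sqrt{p(w)\hat p(w)}\,dw . \tag{1}$$

In the exponential case they also predicted that the fraction of errors vanishes as $(4-\lambda)^{-3/2}e^{-2\pi/\sqrt{4-\lambda}}$. Ding, Wu, Xu and Yang [4] proved the criterion $\delta=0$. In the exponential case they placed the optimal error fraction between $e^{-C/\sqrt{4-\lambda}}$ and $C(4-\lambda)^{-3}e^{-2\pi/\sqrt{4-\lambda}}$. Recent work treats general planted structures away from their thresholds [5] and unweighted graphs [6].

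These results say little about a large finite graph near the threshold. At $\delta=0$ the known bounds on the expected number of errors are $O(\sqrt N)$ for exponential weights [2] and $O(\sqrt{N\ln N})$ in general [4]. The lower bounds of [4] require $\delta>0$ to stay fixed.

We solve the finite-size problem in terms of one further parameter $\sigma^2$, a variance defined in Sec. II C. The threshold on $N$ vertices is

$$\boxed{\ \ln(cB^2)=\frac{\pi^2\sigma^2}{2\ln^2N}+O\!\left(\frac1{\ln^3N}\right).\ } \tag{2}$$

Below this window, for $\delta\to0$, the number of errors has a finite limit law and exact recovery has a positive limiting probability. Above it, every estimator makes a diverging number of errors. In terms of $z=2\delta\ln^2N/\sigma^2$, the optimal expected number of errors is

- asymptotic to $\sigma^{-2}\Phi(z)\ln N$ for $z<\pi^2$, with $\Phi$ explicit and $\Phi(0)=2/3$;
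- of order $\ln^3N$ inside the window (2);
- of order $N^{1-\pi/\sqrt z}\ln^3N$ for fixed $z>\pi^2$.

The scales in (2) are familiar from the Brunet–Derrida theory of fronts with a cutoff [7]. The closest rigorous work concerns the cycle of minimum mean weight in an unplanted complete graph with exponential weights. Mathieu and Wilson [8] described the regime of short cycles. Ding, Sun and Wilson [9] found a shift of order $\ln^{-2}N$ and a window of order $\ln^{-3}N$, building on [10]. From these papers we take the idea of studying cycles whose partial sums stay in a strip of width $\ln N$, and the form of the estimates in Lemma 1(b,c). The inference problem needs three further ingredients: a bound on the total length of a whole family of cycles, a lower bound valid for all estimators, and a treatment of arbitrary weights, for which the strip has no explicit eigenfunction.

Section II defines the model. Section III reduces the problem to estimates on a random walk. Section IV locates the transition and Sec. V computes the scaling function. Examples follow in Sec. VI and open questions in Sec. VII. Two Appendices contain the technical proofs.

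## II. Definitions

### A. Planted random weighted graphs

We use the ensemble of [3]. A perfect matching $M$ of $N$ vertices, $N$ even, is drawn uniformly; its edges are called planted. Every other pair is an edge independently with probability $c/N$. The weights $w_e$ are independent, with density $\hat p$ on planted edges and $p$ on the others. The parameters $c\le N$, $p$ and $\hat p$ may depend on $N$, so complete graphs are included.

### B. Estimators and their errors

Given the weighted graph $G$, the posterior probability of a perfect matching $M'$ of $G$ is

$$\mu(M')\propto\prod_{e\in M'}\hat p(w_e)\prod_{e\in G\setminus M'}p(w_e).$$

An estimator is any set of edges $\widehat M(G)$, and its number of errors is $\mathcal E=|\widehat M\triangle M|$. The block MAP estimator maximizes $\mu$, and hence also $\mathbb P(\mathcal E=0)$. It is computable in polynomial time. The symbol MAP estimator keeps the edges of posterior probability above $1/2$, and minimizes $\mathbb E\mathcal E$. We write $\mathcal E_{\rm b}$ and $\mathcal E_{\rm s}$ for their errors, with ties broken arbitrarily.

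### C. The scaling variables

On $\Gamma=\{p\hat p>0\}$ define the probability density $r=\sqrt{p\hat p}/B$ and the function $\zeta=\ln(r/\hat p)$. Then

$$\hat p=r\,e^{-\zeta},\qquad c\,p=e^{\delta}\,r\,e^{\zeta}\qquad\text{on }\Gamma. \tag{3}$$

We also write $\zeta$ for the random variable $\zeta(w)$ with $w$ drawn from $r$. Let $\xi$ be the difference of two independent copies of $\zeta$, and $\sigma^2$ its variance. Let $S_k$ be the random walk with steps $\xi$, and $R_k=\max_{0\le i,j\le k}(S_i-S_j)$ its range.

We assume throughout:

**(H1)** There are constants $\alpha\in(0,1/4]$ and $C_0$ such that $\mathbb E e^{4\alpha|\zeta|}\le C_0$ and $\sigma^2\ge1/C_0$.

For fixed $p,\hat p$ with $B>0$ one has $\mathbb Ee^{-\zeta}\le1$ and $\mathbb Ee^{\zeta}\le B^{-2}$. So (H1) then only excludes a likelihood ratio that is constant on $\Gamma$. For exact limits we also need:

**(H2)** As $N\to\infty$ the law of $\zeta$ converges to a law without atoms.

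The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $\alpha$ and $C_0$. The letter $C$ denotes such a constant and may change from line to line. The constants $h_0,L_0,N_0$ are taken large enough.

Set

$$H=\ln N,\qquad \epsilon(h)=\frac{\pi^2\sigma^2}{2h^2},\qquad L=\frac{\pi\sigma}{\sqrt{2\delta}},$$

with $L=\infty$ if $\delta\le0$. Thus $\delta=\epsilon(L)$ when $\delta>0$, and the window (2) is $L=H+O(1)$. We often use that $\epsilon(h)-\epsilon(h+s)\asymp s/h^3$ for $0\le s\le4h$.

## III. Alternating cycles and random walks

### A. A change of measure

Condition on $M$. A *rooted cycle* of length $k\ge2$ is a sequence $\mathcal C=(v_0,\dots,v_{2k-1})$ of distinct vertices whose consecutive pairs, read cyclically, are alternately planted and non-planted, with $v_0v_1$ planted. An alternating cycle of length $k$ has $2k$ edges and $2k$ rooted versions, $k$ in each orientation. There are $\theta_kN^k$ rooted cycles of length $k$, where $1-k^2/N\le\theta_k\le1$.

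A set $\gamma$ of pairs is *present* if all its pairs are edges of $G$ with weights in $\Gamma$. Sums over cycles or paths run over present ones. The *cost* $S(\gamma)$ is the sum of $\zeta(w_e)$ over the non-planted edges of $\gamma$, minus the sum over its planted edges. By (3),

$$\mu(M\triangle\mathcal C)=e^{-2S(\mathcal C)}\mu(M). \tag{4}$$

If $\gamma$ has $j$ non-planted pairs, (3) also gives, for any function $F\ge0$ of the graph,

$$\mathbb E\big[\mathbb I(\gamma\text{ present})\,e^{-S(\gamma)}F\big]=(e^\delta/N)^{j}\,\mathbb E_\gamma[F]. \tag{5}$$

Under $\mathbb E_\gamma$ the pairs of $\gamma$ are edges with independent weights of density $r$, and the rest of the graph is unchanged.

Write $\hat\zeta_1,\zeta_1,\dots,\hat\zeta_k,\zeta_k$ for the values of $\zeta$ along $\mathcal C$. Call $\xi_i=\zeta_i-\hat\zeta_i$ its $i$-th *step*. Under $\mathbb E_{\mathcal C}$ the steps are those of the walk $S_k$, and the range of $\mathcal C$ means the range of this walk.

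### B. The walk in a strip

Let $\phi(x)=1+\min(x,h-x)$ on $[0,h]$ and $\phi=0$ elsewhere. Let $T$ be the kernel of the walk killed when it leaves $[0,h]$. The following is proved in Appendix A.

**Lemma 1.** *There is a constant $a$ such that, for $h\ge h_0$:*

*(a) There is a $C$-Lipschitz function $f\ge0$ on $\mathbb R$ with $f\asymp\phi$ on $[0,h]$, $f(0)=f(h)$, and $f(-s)=f(0)e^{-s/4}$ for $s\ge0$, which satisfies $\mathbb Ef(x+\xi)\le e^{-\epsilon(h+a)}f(x)$ on $[0,h]$.*

*(b) For $x,y\in[0,h]$ and $I=[y-1,y+1]$, one has $T^k(x,I)\lesssim\phi(x)\phi(y)(1+k)^{-3/2}$. If $k\ge h^2/4$, also $T^k(x,I)\lesssim\phi(x)\phi(y)h^{-3}e^{-k\epsilon(h+a)}$.*

*(c) For any interval $I$ of length $2$, $\mathbb P(S_k\in I)\lesssim k^{-1/2}$. If $k\ge h^2$, also*
$$\mathbb P(S_k\in I,\ R_k\le h)\lesssim kh^{-3}e^{-k\epsilon(h+a)} .$$

### C. An upper bound for the block MAP estimator

By (5), the expected number of rooted cycles of length $k$, cost $\le0$ and range $\le h$ is at most

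$$\mathcal N_k(h)=e^{\delta k}\,\mathbb E\big[e^{S_k};\,S_k\le0,\ R_k\le h\big].$$

Cycles of larger range are controlled by their deep descents, which are rare.

**Proposition 2.** *There is a constant $C_1$ with the following property. Let $h\ge h_0$, $A>0$ and $\eta>0$ satisfy $\delta+C_1\eta\le\epsilon(h+a)$. Then there is a random variable $V\ge0$ with $\mathbb EV\le4(Ne^{-h}+e^{-A/2})$ such that*

$$\mathbb E\mathcal E_{\rm b}\le\sum_{k\ge2}\mathcal N_k(h+A)+\frac{\mathbb EV}{\eta}. \tag{6}$$

*On the event $V\le A$, every rooted cycle of cost $\le0$ has range at most $h+A$.*

*Proof.* Given steps $\xi_i$ and $x_0\in[0,h]$, set $\tilde x_i=x_{i-1}+\xi_i-\eta$, and let $x_i$ be the point of $[0,h]$ nearest to $\tilde x_i$. Put $u_i=(-\tilde x_i)_+$, $u'_i=(\tilde x_i-h)_+$ and $U_j=u_1+\dots+u_j$. Then

$$\xi_i=x_i-x_{i-1}+\eta+u_i'-u_i . \tag{7}$$

Say that the recursion is *alive* at time $j$ if $\tilde x_1,\dots,\tilde x_j<h$.

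Take an oriented cycle of length $k$ and cost $\le0$. The map $x_0\mapsto x_k$ is continuous, so it has a fixed point; choose one. Summing (7) along the resulting periodic orbit gives $\eta k+\sum u_i'\le U$, where $U=U_k$. Hence $k\le U/\eta$, and all $k$ rooted versions with this orientation have range at most $h+U$. Call the oriented cycle *wide* if $U>A$.

We now define $V=V_1+V_2$.

- $V_1$ is the sum of $u_j\,\mathbb I(\text{alive})$, with $x_0=h$, over all oriented self-avoiding alternating paths made of $j\ge1$ steps.
- $V_2$ is the sum of $u_k\,\mathbb I(\text{alive},\,U_k>A)$, with $x_0=0$, over all rooted cycles.

Consider a step with $u_i>0$ in a wide cycle. If the orbit touches $h$, follow it back to its last visit to $h$. This gives a path of fewer than $k$ steps, which contributes $u_i$ to $V_1$. Otherwise root the cycle just after step $i$; it then contributes $u_i$ to $V_2$. For a family of vertex-disjoint cycles, taken in both orientations, no term is used twice. So the values of $U$ for its wide members sum to at most $V$.

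Applied to a single cycle, this proves the last assertion. By (4), the symmetric difference between $M$ and the block MAP estimator consists of disjoint present cycles of cost $\le0$. Its size is the sum of $k$ over these cycles in both orientations. The wide ones contribute at most $V/\eta$, and the others at most the number of rooted cycles of cost $\le0$ and range $\le h+A$. This proves (6).

It remains to bound $\mathbb EV$. Let the steps be independent copies of $\xi$, and put $Z_j=e^{(\delta+\eta)j-U_j/2}\,\mathbb I(\text{alive at }j)$. Since $e^{u/4}\ge1+u/4$,

$$f(\tilde x_j)\ge\mathbb I(\tilde x_j<h)\,e^{-u_j/2}\big(f(x_j)+f(0)u_j/4\big).$$

The function $f$ is Lipschitz and $f\gtrsim1$ on $[0,h]$. For $C_1$ large, Lemma 1(a) therefore gives $e^{\delta+\eta}\,\mathbb Ef(x+\xi-\eta)\le f(x)$ on $[0,h]$. Hence

$$\mathbb E[Z_jf(x_j)]+\tfrac14f(0)\,\mathbb E[Z_ju_j]\le\mathbb E[Z_{j-1}f(x_{j-1})].$$

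Telescoping yields $\sum_j\mathbb E[Z_ju_j]\le4$ for $x_0\in\{0,h\}$.

If the recursion is alive at $j$ and $u_j>0$, then $S_j=-x_0+\eta j-U_j$ by (7). There are at most $N^{j+1}$ paths of $j$ steps and $N^k$ rooted cycles of length $k$. Equation (5) now gives $\mathbb EV_1\le4Ne^{-h}$ and $\mathbb EV_2\le4e^{-A/2}$. ∎

We apply this as follows. Let $L_0\le\ell\le2H$ with $\delta\le\epsilon(\ell)$. Put $\Delta=1+(\ell-H)_+$, so that $\Delta\le1+\ell/2$, and choose

$$h=\ell-a-\Delta/2,\qquad A=\Delta/4,\qquad\eta=\Delta/(C\ell^3). \tag{8}$$

For $C$ large the hypothesis of Proposition 2 holds. Moreover $\epsilon(h+A+a)-\delta\gtrsim\Delta/\ell^3$. Summing Lemma 1(c) over intervals of values of $S_k$, we get

$$\mathbb EV\lesssim e^{-\Delta/8}\max(1,Ne^{-\ell}),\qquad
\mathcal N_k(h+A)\lesssim\begin{cases}k^{-1/2},&k\le\ell^2,\\ k\ell^{-3}e^{-k\Delta/(C\ell^3)},&k>\ell^2.\end{cases} \tag{9}$$

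### D. A lower bound for all estimators

Call a weight $W\ge0$ on rooted cycles *admissible* if it is a function of the list $(\hat\zeta_1,\zeta_1,\dots,\hat\zeta_k,\zeta_k)$, is invariant under reversal of this list, and vanishes for $k>k_{\max}$. Define

$$X_v=\sum_{\mathcal C\text{ rooted at }v}e^{-S(\mathcal C)}W(\mathcal C),\qquad X=\sum_vX_v .$$

By (5), $\mathbb EX=\sum_k\theta_ke^{\delta k}\,\mathbb EW_k$, where $W_k$ is $W$ evaluated on $2k$ independent copies of $\zeta$.

We use the size-biased law, as in [11], of the graph together with a rooted cycle $\mathcal C$:

$$\mathbb E^*F=\frac1{\mathbb EX}\,\mathbb E\sum_{\mathcal C}e^{-S(\mathcal C)}W(\mathcal C)\,F .$$

By (5), under $\mathbb P^*$ the length and weights of $\mathcal C$ have density proportional to $\theta_ke^{\delta k}W$ with respect to independent weights of density $r$. The rest of the graph has its original law. Under $\mathbb P^*$, the letter $v$ denotes the root of $\mathcal C$.

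The next statement is a two-point bound in the spirit of Le Cam and Assouad.

**Proposition 3.** *Let $\Lambda>0$ and $\mathbb P^*(X_v>\Lambda)\le\varepsilon$. For every estimator and every $\mathcal E_0\in[0,\infty]$,*

$$\mathbb E[X;\,\mathcal E\le\mathcal E_0]\le2\Lambda\,\mathbb E[\mathcal E;\,\mathcal E\le\mathcal E_0+2k_{\max}]+2\varepsilon\,\mathbb EX. \tag{10}$$

*In particular $\mathbb E\mathcal E\ge(1-2\varepsilon)\,\mathbb EX/(2\Lambda)$.*

*Proof.* Condition on $G$, so that $M$ has law $\mu$, and fix a vertex $v$. Associate to $(M,\mathcal C)$ the pair $(M',\mathcal C')$, where $M'=M\triangle\mathcal C$ and $\mathcal C'$ is $\mathcal C$ traversed backwards from $v$. This is an involution. By (4) and admissibility it preserves

$$\mu(M)e^{-S(\mathcal C)}W(\mathcal C)=\sqrt{\mu(M)\mu(M')}\,W(\mathcal C). \tag{11}$$

Let $\mathcal E_v(M)$ be the number of edges of $\widehat M\triangle M$ at $v$, so that $\sum_v\mathcal E_v=2\mathcal E$. The vertex $v$ has different partners in $M$ and $M'$, hence $\mathcal E_v(M)+\mathcal E_v(M')\ge2$. Put

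$$\beta_v=\Big[\tfrac12\mathcal E_v\,\mathbb I(X_v\le\Lambda)+\mathbb I(X_v>\Lambda)\Big]\,\mathbb I(\mathcal E\le\mathcal E_0+2k_{\max}).$$

Since $|\mathcal E(M)-\mathcal E(M')|\le2k_{\max}$, we have $\mathbb I(\mathcal E(M)\le\mathcal E_0)\le\beta_v(M)+\beta_v(M')$. Sum this against (11) and use the involution. We obtain $\mathbb E[X_v;\mathcal E\le\mathcal E_0]\le2\,\mathbb E[X_v\beta_v]$, and summing over $v$ gives (10). ∎

To bound $X_v$ under $\mathbb P^*$ we must count the cycles $\mathcal C'$ that meet $\mathcal C$. If they share a vertex, they share its planted edge. So unless they have the same edges, their intersection consists of $n\ge1$ disjoint *segments* $\gamma_1,\dots,\gamma_n$, each beginning and ending with a planted edge.

The cycle $\mathcal C'$ joins these segments by $n$ *bridges*. If the bridges contain $j$ planted edges in total, they contain $j+n$ non-planted ones. For given bridge lengths, their vertices can be chosen in at most $N^j$ ways. By (5), conditionally on $\mathcal C$ and its weights,

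$$\mathbb E^*\big[\mathbb I(\mathcal C'\text{ present})\,e^{-S(\mathcal C')}W(\mathcal C')\,\big|\,\mathcal C\big]=(e^\delta/N)^{j+n}\,e^{-\sum_iS(\gamma_i)}\;\widetilde{\mathbb E}\,W(\mathcal C'), \tag{12}$$

where $\widetilde{\mathbb E}$ averages over independent weights of density $r$ on the bridges.

Let $X^\cap$ be the part of $X$ due to cycles that meet $\mathcal C$. Appendix B derives the following from (12).

**Proposition 4.** *Let $\delta\le1$, and let $h\ge h_0$ and $K$ be integers with $h^2\le K\le N^{1/3}$. Put*

$$t=K/h^3,\qquad\Theta=\exp\Big[2K\big(\epsilon(h-a-2)+h^{-3}-\delta\big)_+\Big].$$

*There is an admissible weight with $k_{\max}=2K$ and $\mathbb EX\ge K/2$ that has the following property. For each $\varepsilon>0$ there is $C_\varepsilon$, depending only on $\varepsilon,\alpha,C_0$, such that whenever $C_\varepsilon(1+t)^{1+2/\alpha}e^h\le N$:*

*(a) $\mathbb P^*(X_v>\Lambda)\le\varepsilon$ for $\Lambda=C_\varepsilon\Theta\,\big(e^{-t}/t+(1+t)e^h/N\big)$.*

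*(b) If $t\ge1$, then $X^\cap\le C_\varepsilon\Theta K\big(e^{-t}+t^{1+2/\alpha}e^h/N\big)$ with $\mathbb P^*$-probability at least $1-\varepsilon$.*

## IV. The location of the transition at finite size

### A. The average error

Our first main result is uniform in the size and in the distance to the threshold.

**Theorem 1.** *Assume (H1). For $N\ge N_0$ and $L_0\le L\le2\ln N$,*

$$\mathbb E\mathcal E_{\rm s}\asymp\mathbb E\mathcal E_{\rm b}\asymp
\begin{cases}\dfrac{\ln^3N}{(1+L-\ln N)^2},&L\ge\ln N,\\[3mm] N\,L^3e^{-L},&L\le\ln N.\end{cases} \tag{13}$$

*Proof.* With $\Delta=1+(L-H)_+$, the right side is of order $L^3\Delta^{-2}\max(1,Ne^{-L})$. The upper bound on $\mathbb E\mathcal E_{\rm b}$ follows by inserting (9), with $\ell=L$, in (6).

For the lower bound on $\mathbb E\mathcal E_{\rm s}$ we combine Propositions 3 and 4 with $\varepsilon=1/4$, which gives $\mathbb E\mathcal E\gtrsim K/\Lambda$. Let $A_0$ be a large constant.

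*Case $L\le H-A_0$.* Take

$$h=\lceil L+a_1\rceil,\qquad K=\lceil(H-L)h^3\rceil. \tag{14}$$

Choose the constant $a_1$ so large that $\epsilon(L)-\epsilon(h-a-2)\ge h^{-3}$. Then $\Theta=1$. Also $t=H-L+O(1)$ and $e^h/N\asymp e^{-t}$, so the condition of Proposition 4 holds if $A_0$ is large. We get $\Lambda\lesssim te^{-t}$, and therefore $\mathbb E\mathcal E\gtrsim h^3e^t\asymp NL^3e^{-L}$.

*Case $H-A_0<L\le2H$.* Take $h=\lfloor H-A_1\rfloor$ and $K=\lceil2h^3/\Delta\rceil$. Then $K\ge h^2$, $t\le3$ and $t\asymp1/\Delta$. The condition of Proposition 4 holds for a large constant $A_1$. Since $\epsilon(h-a-2)-\epsilon(L)\le C(\Delta+A_1)/h^3$, the factor $\Theta$ is bounded. Hence $\Lambda\lesssim\Delta$ and $\mathbb E\mathcal E\gtrsim H^3/\Delta^2$. ∎

The second line of (13) holds as soon as $N\ge e^L$. Letting $N\to\infty$ at fixed $\delta$ recovers, up to constant factors and for generic weights, the critical behavior predicted in [3].

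### B. The typical error and exact recovery

Under (H2), let $a_k=\lim_{N\to\infty}\mathbb E[e^{S_k};S_k<0]$. By Lemma 1(c), $a_k\lesssim k^{-1/2}$. Our second main result shows that the window (2) separates two phases.

**Theorem 2.** *Assume (H1) and let $N\to\infty$.*

*(i) Suppose that (H2) holds, $\delta\to0$ and $L-\ln N\to+\infty$. Then $\mathcal E_{\rm b}$ converges in law to $\sum_{k\ge2}2k\,\Pi_k$, where the $\Pi_k$ are independent Poisson variables of means $a_k/(2k)$. The optimal probability of exact recovery tends to*

$$P_0=\exp\Big(-\sum_{k\ge2}\frac{a_k}{2k}\Big)\in(0,1). \tag{15}$$

*(ii) Suppose that $L\ge L_0$ and $L-\ln N\to-\infty$. Then every estimator satisfies*

$$\lim_{s\downarrow0}\ \limsup_{N\to\infty}\ \mathbb P\big(\mathcal E\le s\,NL^3e^{-L}\big)=0 .$$

*In particular its probability of exact recovery tends to $0$.*

*Proof of (i).* Use (8) with $\ell=\min(L,2H)$, so that $\Delta\to\infty$. By (9), $\mathbb P(V>A)\to0$. By Proposition 2 and (9), the probability that some cycle of cost $\le0$ has length greater than $k_0$ is at most

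$$o(1)+\sum_{k>k_0}\frac{\mathcal N_k(h+A)}{2k}\ \lesssim\ o(1)+k_0^{-1/2}+\Delta^{-1}.$$

It thus suffices to treat lengths $k\le k_0$. By (5), the expected number of cycles of length $k$ and cost $\le0$ tends to $a_k/(2k)$, and the expected number of cost exactly $0$ tends to $0$. Those containing an edge with $|\zeta|>b$ have expected number $O(\mathbb P(|\zeta|>b))$, which is small for large $b$.

Among the edges with $|\zeta|\le b$, each non-planted pair appears with probability at most $e^{\delta+b}/N$. A connected union of two or more distinct alternating cycles has more non-planted than planted edges. So each such shape occurs $O(1/N)$ times on average.

The short cycles are therefore disjoint with high probability, and by (5) the joint factorial moments of their counts converge to those of independent Poisson variables. When all cycles of cost $\le0$ are disjoint and have negative cost, (4) shows that the block MAP estimator flips exactly these cycles. Let $b\to\infty$ and then $k_0\to\infty$.

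*Proof of (ii).* Use (14); now $t\to\infty$. By Proposition 4(b), $X^\cap/\mathbb EX\to0$ in $\mathbb P^*$-probability. Cycles disjoint from $\mathcal C$ keep their original law, so $\mathbb E^*[X-X^\cap]\le\mathbb EX$. For any $s>0$, Jensen's inequality gives

$$\mathbb E\sqrt{\frac X{\mathbb EX}}=\mathbb E^*\Big[\Big(\frac X{\mathbb EX}\Big)^{-1/2}\Big]\ge(1+s)^{-1/2}-s^{-1/2}\,\mathbb P^*(X^\cap>s\,\mathbb EX).$$

The left side therefore tends to $1$. Hence $\sqrt{X/\mathbb EX}\to1$ in mean square, and $X/\mathbb EX\to1$ in mean.

Now divide (10) by $\mathbb EX\ge K/2$, with $\mathcal E_0=sNL^3e^{-L}\asymp sh^3e^t$ and $\Lambda\lesssim C_\varepsilon te^{-t}$. This gives

$$\mathbb P(\mathcal E\le\mathcal E_0)\le C\,C_\varepsilon\,(s+te^{-t})+2\varepsilon+o(1).$$

Let $N\to\infty$, then $s\to0$, then $\varepsilon\to0$. ∎

## V. The scaling function below the shifted threshold

In the phase of Theorem 2(i) the number of errors is typically bounded, but its mean diverges because of rare long cycles. We can compute this mean exactly to leading order. For $z<\pi^2$ define

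$$\Phi(z)=4\sum_{j\ge1}\frac{\pi^2j^2}{(\pi^2j^2-z)^2}=\frac1{\sin^2\sqrt z}-\frac{\cot\sqrt z}{\sqrt z},\qquad\Phi(0)=\frac23 .$$

The second form follows by differentiating the partial fraction expansion of $\sqrt z\cot\sqrt z$.

**Theorem 3.** *Assume (H1) and (H2), and let $2\delta\ln^2N/\sigma^2\to z\in(-\infty,\pi^2)$. Then*

$$\mathbb E\mathcal E_{\rm s}\sim\mathbb E\mathcal E_{\rm b}\sim\frac{\Phi(z)}{\sigma^2}\,\ln N. \tag{16}$$

*In particular, at $cB^2=1$ the optimal expected number of errors is asymptotic to $2\ln N/(3\sigma^2)$.*

*Proof.* Let $g(s)=e^s\,\mathbb I(s\le0)$ or $g(s)=e^{-|s|}$. Appendix A shows that, for $y>0$ with $zy^2<\pi^2$,

$$\frac{\sigma^2}H\sum_{k\ge2}e^{\delta k}\,\mathbb E\big[g(S_k);R_k\le yH\big]\longrightarrow y\,\Phi(zy^2)\int g. \tag{17}$$

It also shows that the terms $k>bH^2$ contribute arbitrarily little when $b$ is large.

*Upper bound.* Take $y\in(1,2)$ with $zy^2<\pi^2$, and use (8) with $\ell=yH$. Then $h+A\le yH$, and $\mathbb EV/\eta\to0$ by (9). Equations (6) and (17) give $\limsup\sigma^2\mathbb E\mathcal E_{\rm b}/H\le y\Phi(zy^2)$. Let $y\downarrow1$.

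*Lower bound.* Take $y<1$ and $K=\lceil bH^2\rceil$, and use the admissible weight

$$W=e^{-|S_k|}\,\mathbb I\Big(k\le K,\ R_k\le yH,\ |S_k|\le\sqrt H,\ \max_i\big(|\zeta_i|\vee|\hat\zeta_i|\big)\le\sqrt H\Big).$$

By (H1), the last two constraints change $\mathbb EX$ by $o(1)$. So (17) shows that $\sigma^2\mathbb EX/H\to2y\Phi(zy^2)$ as $N\to\infty$ and then $b\to\infty$.

Under $\mathbb P^*$, the cycle $\mathcal C$ itself contributes $e^{-S-|S|}\le1$ to $X_v$. Each of its segments satisfies $-S(\gamma)\le yH+2\sqrt H$. There are at most $2K^2$ oriented segments and $K$ possible lengths for each bridge. By (12), the other cycles rooted at $v$ contribute on average at most

$$e^{|\delta|K}\sum_{n\ge1}\big(2K^3N^{y-1}e^{2\sqrt H}\big)^n\longrightarrow0 .$$

Thus $\mathbb P^*(X_v>\Lambda)\to0$ for every fixed $\Lambda>1$. Apply Proposition 3, and let $\Lambda\downarrow1$, $b\to\infty$ and $y\uparrow1$. ∎

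The double pole of $\Phi$ at $z=\pi^2$ matches the first line of (13).

## VI. Examples

We take the three families considered in [3], with $p$ uniform on $[0,c]$. All three satisfy (H1) and (H2) when $\lambda$ converges to a positive limit.

When $\xi$ has a two-sided exponential law of scale $\kappa$, (15) has a closed form. Let $\tau$ be the first time the walk is negative. The Spitzer–Baxter identity [12] reads

$$\exp\Big(-\sum_{k\ge1}\frac{a_k}k\Big)=1-\mathbb Ee^{S_\tau}.$$

Here $-S_\tau$ is exponential of mean $\kappa$, and $a_1=1/(2+2\kappa)$. Hence

$$P_0=\sqrt{\frac\kappa{1+\kappa}}\;e^{1/(4+4\kappa)}. \tag{18}$$

### A. The exponential distribution

Let $\hat p(w)=\lambda e^{-\lambda w}$ for $w\ge0$, and $c=N$. Up to exponentially small corrections, $\delta=\ln(4/\lambda)$ and $\zeta+\ln2$ is a standard exponential variable. So $\kappa=1$, $\sigma^2=2$, and the threshold is

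$$\bar\lambda_N=4-\frac{4\pi^2}{\ln^2N}+O(\ln^{-3}N).$$

At $\lambda=4$ the optimal expected number of errors is asymptotic to $\frac13\ln N$. The whole matching is recovered with limiting probability $e^{1/8}/\sqrt2\approx0.80$, and this remains true as $\lambda$ decreases to the window around $\bar\lambda_N$.

References [2, 4] work with bipartite graphs having $N$ vertices on each side. Our proofs apply to that model when cycles are rooted on the left side only. A cycle then has $k$ rooted versions instead of $2k$, so the Poisson means and the constant in (16) are doubled. The bound $O(\sqrt N)$ of [2] at $\lambda=4$ is thus replaced by the asymptotic value $\frac23\ln N$.

### B. The folded Gaussian case

Let $\hat p(w)=\sqrt{2/(\pi\lambda)}\,e^{-w^2/2\lambda}$ for $w\ge0$, and $c=N$. Up to exponentially small corrections, $\delta=\frac12\ln(2\pi\lambda)$ and $\zeta$ is a shift of $\frac12\chi_1^2$. So $\sigma^2=1$, and

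$$\bar\lambda_N=\frac1{2\pi}\Big(1+\frac{\pi^2}{\ln^2N}\Big)+O(\ln^{-3}N).$$

At $\lambda=1/(2\pi)$ the optimal expected number of errors is asymptotic to $\frac23\ln N$.

### C. The truncated power-law case

Let $\hat p(w)=\beta w^{\beta-1}/\lambda^\beta$ on $[0,\lambda]$, with $\beta>0$, $\beta\ne1$ and fixed $c>\lambda$. Then $e^\delta=4\beta\lambda/(1+\beta)^2$, and $\xi$ is two-sided exponential with $\kappa=|\beta-1|/(\beta+1)$. Equation (18) applies, and

$$\bar\lambda_N=\frac{(1+\beta)^2}{4\beta}\Big(1+\frac{\pi^2\kappa^2}{\ln^2N}\Big)+O(\ln^{-3}N).$$

## VII. Future work

Inside the window $L-\ln N=O(1)$ we have found only the order $\ln^3N$ of the mean error. The limit law of $\mathcal E/\ln^3N$ there remains open, as does the curve along which the probability of exact recovery falls from $P_0$ to $0$.

Theorem 3 shows that the two MAP estimators have the same leading error below the window. Our bounds do not determine their ratio inside it.

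The case $\sigma=0$, which includes unweighted graphs, is excluded by (H1) and needs a separate finite-size analysis.

## Appendix A: Random walk estimates

Let $\chi(\kappa)=\mathbb E\cos\kappa\xi$. The variable $\xi$ is symmetric, so (H1) gives $\chi(\pi/h)=e^{-\epsilon(h)+O(h^{-4})}$.

### 1. Proof of Lemma 1

(a) For a large constant $a_0$, set $\kappa=\pi/(h+2a_0)$ and

$$b(x)=e^{-\alpha x}+e^{-\alpha(h-x)},\qquad f_0(x)=\kappa^{-1}\sin\kappa(x+a_0)-b(x).$$

The function $f_0$ is symmetric about $h/2$. It satisfies $f_0\asymp\phi$ on $[0,h]$ and $f_0(0)\ge a_0/2$. Since $\mathbb E\cosh\alpha\xi\ge1+\alpha^2\sigma^2/2$,

$$\mathbb Ef_0(x+\xi)\le\chi(\kappa)f_0(x)-\tfrac12\alpha^2\sigma^2b(x). \tag{A1}$$

Let $f=f_0$ on $[0,h]$, and $f=f_0(0)e^{-s/4}$ at distance $s$ from this interval. At such a point,

$$f-f_0\le s+e^{\alpha s}-1-\tfrac12a_0(1-e^{-s/4}).$$

The right side is nonpositive on an interval $[0,s_0]$, where $s_0\to\infty$ as $a_0\to\infty$. It is therefore at most $\varepsilon e^{2\alpha s}$, with $\varepsilon\to0$ as $a_0\to\infty$.

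It follows that $\mathbb E(f-f_0)(x+\xi)\le C\varepsilon\,b(x)$ for $x\in[0,h]$, with $C$ independent of $a_0$. For $a_0$ large this is absorbed by the last term of (A1). Take $a=2a_0+1$, so that $\chi(\kappa)\le e^{-\epsilon(h+a)}$ for $h\ge h_0$.

(b) We use two classical bounds, uniform when $\mathbb E|\xi|^3/\sigma^3$ is bounded. The Berry–Esseen theorem gives $\mathbb P(S_m\in I)\lesssim m^{-1/2}$ for every interval of length $2$. Its analogue for the maximum [13] gives $\mathbb P(\max_{i\le m}S_i\le x)\lesssim(1+x)m^{-1/2}$ for $x\ge0$.

Split the $k$ steps into three nearly equal parts. The first part must avoid the boundary nearest to $x$, which has probability $\lesssim\phi(x)k^{-1/2}$. The last part, read backwards, must similarly avoid the boundary nearest to $y$, up to a shift of $1$. This has probability $\lesssim\phi(y)k^{-1/2}$. Given both parts, the middle one must sum to a value in an interval of length $2$. This proves the first bound.

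For the second bound take $m=\lceil h^2/4\rceil$. Then $T^m(\cdot,I)\lesssim\phi(y)h^{-3}f$, and $T^{k-m}f\le e^{-(k-m)\epsilon(h+a)}f$ by (a).

(c) The first bound was stated above. For the second, let $s=h^3/k\le h$. A path of range at most $h$ stays in $[0,h+s]$ for a set of starting points of measure at least $s$. Applying (b) to the kernel $T_{h+s}$ of this wider strip gives

$$s\,\mathbb P(S_k\in I,R_k\le h)\le\int_0^{h+s}T^k_{h+s}(x,x+I)\,dx\lesssim e^{-k\epsilon(h+s+a)}\lesssim e^{-k\epsilon(h+a)} .\qquad∎$$

### 2. Proof of (17)

For $k\to\infty$, the local limit theorem [14] states that

$$\sup_x\Big|\sigma\sqrt{2\pi k}\;\mathbb Eg(x+S_k)-e^{-x^2/(2\sigma^2k)}\int g\Big|\to0 .$$

It holds here even though the step law depends on $N$. Its Fourier proof uses only the expansion of $\chi$ at $0$ and the bound $\sup|\chi|<1$ on compact sets avoiding $0$. Both are uniform for large $N$ by (H1) and (H2).

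Let $\sigma^2k/H^2\to\tau\in(0,\infty)$. Weight the law of the walk by $g(S_k)$, normalize it, and rescale space by $H$. Apply the local limit theorem to any fixed final fraction of the steps and Donsker's theorem to the others. This gives convergence to the Brownian bridge of duration $\tau$, away from its endpoint. Tightness near the endpoint follows because the steps remain exchangeable. If $\mathcal R_\tau$ is the range of the bridge, we conclude that

$$H\,\mathbb E[g(S_k);R_k\le yH]\longrightarrow\frac{\mathbb P(\mathcal R_\tau\le y)}{\sqrt{2\pi\tau}}\int g .$$

Computing the trace of the Dirichlet heat kernel on $[0,y]$ in two ways gives

$$\frac{\mathbb E(y-\mathcal R_\tau)_+}{\sqrt{2\pi\tau}}=\sum_{j\ge1}e^{-\pi^2j^2\tau/(2y^2)} .$$

We differentiate this identity in $y$.

By Lemma 1(c), the terms $k\le sH^2$ contribute $O(\sqrt s)$ to the left side of (17). Since $zy^2<\pi^2$, the difference $\epsilon(yH+a)-\delta$ is at least a positive multiple of $H^{-2}$. So Lemma 1(c) also shows that the terms $k>bH^2$ contribute arbitrarily little for large $b$. The remaining Riemann sum converges, and the limit in (17) is $\int g$ times

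$$\int_0^\infty e^{z\tau/2}\sum_{j\ge1}\frac{\pi^2j^2\tau}{y^3}\,e^{-\pi^2j^2\tau/(2y^2)}\,d\tau=y\,\Phi(zy^2).\qquad∎$$

## Appendix B: Proof of Proposition 4

Write $\bar t=1+t$. We build the weight from a Markov chain confined to the strip. Its normalization removes the need to know the principal eigenvalue of $T$ exactly.

### 1. A reversible chain

Let $\psi(x)=h\sin(\pi x/h)$ on $[0,h]$ and $\psi=0$ elsewhere, and put $\bar\psi(x)=\mathbb E\psi(x+\xi)$. On $[0,h]$ we have $\psi\asymp\phi-1$. We also have $\bar\psi\asymp\phi$ there, because $\psi$ is Lipschitz and $\mathbb P(C^{-1}\le\pm\xi\le C)\gtrsim1$.

On $[-h,2h]$ one has $\psi(y)\ge h\sin(\pi y/h)$. Hence $\bar\psi\ge\chi(\pi/h)\psi-h\,\mathbb P(|\xi|>h)$ on $[0,h]$, and so $\psi/\bar\psi\le e^{\epsilon(h-1)}$.

Put $\rho(x,y)=\psi(y)/\bar\psi(x)$ for $x,y\in[0,h]$, and $\rho=0$ otherwise. Along any path $x_0,\dots,x_m$ in the strip,

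$$\prod_{i=1}^m\rho(x_{i-1},x_i)\lesssim\frac{\phi(x_m)}{\phi(x_0)}\,e^{m\epsilon(h-1)}. \tag{B1}$$

Define a Markov chain with kernel $Q$ as follows. From $x$, draw $(\hat\zeta,\zeta)$ from the product law reweighted by $\rho(x,x+\zeta-\hat\zeta)$, and move by $\xi=\zeta-\hat\zeta$. Let $\nu(dx)=\psi\bar\psi\,dx/Z$ be the probability law with $Z\asymp h^3$.

Started from $\nu$, one step has density $\psi(x)\psi(x+\xi)/Z$. This is invariant under $(x,\hat\zeta,\zeta)\mapsto(x+\xi,\zeta,\hat\zeta)$, so the chain is stationary and reversible. The kernel is also positive semidefinite:

$$\langle F,QF\rangle_\nu=Z^{-1}\int\big(\mathbb E(F\psi)(x+\zeta)\big)^2dx\ge0 .$$

Divide $[0,h]$ into unit cells $I$, and let $\phi_I=\sup_I\phi$. Then $\nu(I)\asymp\phi_I^2/h^3$, and on $I$ we have $\nu(dx)/\nu(I)\lesssim dx$.

For $j\le h^2$, (B1) and Lemma 1(b) give $Q^j(x,I)\lesssim\phi_I^2(1+j)^{-3/2}$. By the Markov property, the bound for $j=h^2$ persists for all larger $j$. Therefore

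$$\sup_x\sum_{j=0}^{2K}Q^j(x,I)\lesssim\bar t\,\phi_I^2\asymp\bar t\,h^3\nu(I). \tag{B2}$$

### 2. The weight

With $x_i=x+S_i$, define

$$q_k(\xi_1,\dots,\xi_k)=\sum_I\int_I\frac{\nu(dx)}{\nu(I)}\ \mathbb I(x_k\in I)\prod_{i=1}^k\rho(x_{i-1},x_i), \tag{B3}$$

and set $W=e^{-\delta k}q_k\,\mathbb I(K\le k\le2K)$. This weight is admissible by reversibility. Since $Q$ is positive semidefinite and $Q1=1$,

$$\mathbb Eq_k=\sum_I\frac{\langle\mathbb I_I,Q^k\mathbb I_I\rangle_\nu}{\nu(I)}\ge\sum_I\nu(I)=1 .$$

As $\theta_k\ge1/2$ for $k\le2K$, we obtain $\mathbb EX\ge K/2$.

Let $\mathbb Q_k$ be the measure $\sum_I\nu(I)^{-1}\mathbb P_\nu(\,\cdot\,;x_0,x_k\in I)$ on trajectories of the chain. Under $\mathbb P^*$ we may attach the heights $x_i$ of (B3) to $\mathcal C$. The joint law of its length, weights and heights is then at most $\frac2K\sum_{k=K}^{2K}\mathbb Q_k$.

### 3. Cycles with the same edges

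By (B1), $q_k\lesssim e^{k\epsilon(h-1)}(h-R_k)_+\,\mathbb I(|S_k|\le1)$. Lemma 1(c) gives

$$\mathbb E\big[(h-R_k)_+^2;|S_k|\le1\big]\le2\int_0^hs\,\mathbb P\big(R_k\le h-\tfrac s2,\,|S_k|\le1\big)\,ds\lesssim\frac{h^3}k\,e^{-k\epsilon(h+a)} .$$

By convexity, $2\epsilon(h-1)-\epsilon(h+a)\le\epsilon(h-a-2)$. So for $K\le k\le2K$,

$$e^{-\delta k}\,\mathbb Eq_k^2\lesssim\Theta\,e^{-t}/t .$$

Thus $\mathcal C$ itself contributes $O(\Theta e^{-t}/t)$ to $X_v$ on average under $\mathbb P^*$. By the Cauchy–Schwarz inequality, each other rooted version of $\mathcal C$ contributes no more than this order to $X^\cap$. There are at most $4K$ of them.

### 4. Summing over bridges

Consider a step sequence made of fixed, possibly empty, blocks $b_0,\dots,b_n$ with $m$ steps in total. The blocks are separated by $n\ge1$ runs of $j_1,\dots,j_n$ independent copies of $\xi$. For $1\le i<n$ let $s_i$ be the sum of $b_i$. Let $s'$ and $s''$ be the sums of $b_0$ and $b_n$, and put $s_n=s'+s''$. With $J(s)=(1+(h+s)_+)^3$, we claim that

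$$\sum_{0\le j_1,\dots,j_n\le2K}\mathbb E\,q_{m+j_1+\dots+j_n}\le e^{m\epsilon(h-1)}\prod_{i=1}^nC\,\bar t\,J(s_i). \tag{B4}$$

Let $\phi^+(y)=\sup_{|y'-y|\le2}\phi(y')$. The product $\phi^+(y)\phi^+(y+s)$ vanishes unless $-s-2\le y\le h+2$, and each factor is then at most $h+s+5$. Hence

$$\int\phi^+(y)\phi^+(y+s)\,dy\lesssim J(s).$$

In (B3), the factors $\rho$ along a run produce $Q^{j_i}$. Along a block we bound them by (B1), setting aside the exponential factors. We then sum from the end, using (B2) each time.

- The last run must finish within distance $1$ of $x-s''$. Together with $b_n$ it contributes at most $C\bar t\,\phi(x)\phi^+(x-s'')$.
- Each earlier run, together with the block $b_i$ that follows it, contributes at most $C\bar t\int\phi^+(y)\phi^+(y+s_i)\,dy$, whatever its starting point.
- The block $b_0$ contributes at most $C\phi(x+s')/\phi(x)$.

Integrating over $x$ proves (B4).

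Now take $\mathcal C'$ as in (12). A segment $\gamma$ with $m(\gamma)$ planted edges, together with the non-planted edge by which $\mathcal C'$ leaves it, forms a block of $m(\gamma)$ steps. Its sum is $S(\gamma)+\zeta'$ for a fresh copy $\zeta'$ of $\zeta$, in either orientation. Averaging over $\zeta'$ gives $\mathbb EJ(S(\gamma)+\zeta')\lesssim J(S(\gamma))$.

If $\mathcal C'$ has $m$ shared and $j$ new planted edges, then

$$N^j\,(e^\delta/N)^{j+n}\,e^{-\delta(m+j)}=(e^\delta/N)^ne^{-\delta m},\qquad e^{m(\epsilon(h-1)-\delta)}\le\Theta e^{-m/h^3}.$$

Define, for segments $\gamma$ of $\mathcal C$,

$$y(\gamma)=\frac{C\bar t}N\,e^{-S(\gamma)}J(S(\gamma))\,e^{-m(\gamma)/h^3},\qquad Y=\sum_\gamma y(\gamma),\qquad Y_v=\sum_{\gamma\ni v}y(\gamma).$$

The constant also absorbs the two orientations of each segment. On the event $Y\le1/2$, equations (12) and (B4) give the following conditional bounds for cycles whose edges differ from those of $\mathcal C$.

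- **Cycles rooted at $v$.** The segment containing $v$ is split into $b_0$ and $b_n$. These cycles contribute on average at most $\Theta\sum_{n\ge1}Y_vY^{n-1}\le2\Theta Y_v$ to $X_v$.
- **All cycles meeting $\mathcal C$, when $t\ge1$.** If the root lies in a segment, it has at most $4K$ positions there. If it lies in a bridge, apply (B4) with one more run and empty end blocks, which costs a factor $C\bar tJ(0)\lesssim K$. These cycles contribute on average $O(\Theta KY)$ to $X^\cap$.

### 5. Visits to the boundary

Put $g_i=\exp(-\phi(x_{i-1})/2+|\hat\zeta_i|)$. Let a segment $\gamma$ run from the $i$-th to the $i'$-th planted edge of $\mathcal C$. Since $|x_k-x_0|\le1$, even when $\gamma$ passes through the root we have

$$h+S(\gamma)\ge(h-x_{i-1})+x_{i'-1}-|\hat\zeta_{i'}|-1\ge\phi(x_{i-1})+\phi(x_{i'-1})-|\hat\zeta_{i'}|-3 .$$

Because $e^{-u}(1+u_+)^3\lesssim e^{-u}+e^{-u/2}$, it follows that $e^{-S(\gamma)}J(S(\gamma))\lesssim e^hg_ig_{i'}$.

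Let $d_i=\min(i-1,k+1-i)$. If $v\in\gamma$ then $m(\gamma)\ge d_i+d_{i'}$. Therefore

$$Y\lesssim\frac{\bar te^h}N\Big(\sum_ig_i\Big)^2,\qquad Y_v\lesssim\frac{\bar te^h}N\Big(\sum_ig_ie^{-d_i/h^3}\Big)^2. \tag{B5}$$

In the stationary chain, (H1) and $\psi(x+\xi)\lesssim\phi(x)+|\xi|$ give

$$\mathbb E_\nu g_i^\alpha\lesssim h^{-3}\int_0^h\phi^2e^{-\alpha\phi/2}\,dx\lesssim h^{-3}.$$

For fixed $i$, apply the Markov property at time $i$ and then (B2). This yields

$$\sum_{k=\max(i,K)}^{2K}\mathbb Q_k[g_i^\alpha]\lesssim\bar t\,h^3\,\mathbb E_\nu g_i^\alpha\lesssim\bar t .$$

The same bound holds for $g_{k+1-i}^\alpha$, by applying this argument to the reversed chain. Using $(\sum_iz_i)^\alpha\le\sum_iz_i^\alpha$ for nonnegative $z_i$, and the bound on $\mathbb P^*$ from part 2, we get

$$\mathbb E^*\Big(\sum_ig_i\Big)^\alpha\lesssim\bar t,\qquad\mathbb E^*\Big(\sum_ig_ie^{-d_i/h^3}\Big)^\alpha\lesssim\frac{\bar t}K\min(K,h^3)\lesssim1 .$$

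By (B5) and Markov's inequality, with $\mathbb P^*$-probability at least $1-\varepsilon/2$,

$$Y\le C'_\varepsilon\,\bar t^{\,1+2/\alpha}\,e^h/N,\qquad Y_v\le C'_\varepsilon\,\bar t\,e^h/N .$$

For $C_\varepsilon$ large, the hypothesis of the proposition makes $Y\le1/2$ on this event. Markov's inequality applied to the contributions of parts 3 and 4 now proves (a) and (b). ∎
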